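# Optimal bounds for testing piecewise functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanneke and Yang showed that $k$-piecewise functions over a base class of graph dimension $d$ can be tested with $O(d\varepsilon^{-8}\log\frac1\varepsilon)$ label queries on $O(dk\varepsilon^{-6}\log\frac1\varepsilon)$ random samples. We give a nonadaptive tester that makes $O(d/\varepsilon^2)$ queries on $O(d\,k^{d/(d+1)}/\varepsilon)$ samples, with an extra factor $\sqrt{\log(1/\varepsilon)}$ in the sample size when $d=1$. We prove matching lower bounds, including for this extra factor, once $k$ exceeds a fixed power of $1/\varepsilon$. The results are new even for unions of intervals. They also answer the two questions of Hanneke and Yang about polynomials.

## 1. Introduction

### 1.1 The problem

Let $\mathcal H$ be a class of functions $\mathbb R\to\mathcal Y$ with *zero-measure crossings*: distinct members agree only on a Lebesgue-null set. Let $1\le d<\infty$ be its *graph dimension*, the VC dimension of the family of graphs of its members. Constants have $d=1$, and real polynomials of degree at most $p$ have $d=p+1$.

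Let $\mathcal F_k$ be the class of functions obtained by cutting $\mathbb R$ into at most $k$ intervals $(a_{i-1},a_i]$ and using a member of $\mathcal H$ on each. The distance between two functions is the Lebesgue measure $|\cdot|$ of the subset of $[0,1]$ where they differ. For $\varepsilon\in(0,1/2)$, an *$\varepsilon$-tester* accepts each $f\in\mathcal F_k$, and rejects each $f$ with $\operatorname{dist}(f,\mathcal F_k)\ge\varepsilon$, with probability at least $2/3$. There are three access models.

- An *active* tester draws at most $s$ independent uniform points of $[0,1]$ and queries $f$ at no more than $q$ of them.
- A *passive* tester sees $f$ at all $s$ points.
- A *value-query* tester queries any $q$ points of $\mathbb R$, adaptively.

We use the usual measurability convention of VC theory. We can write $\mathcal H=\{h_\xi:\xi\in\Xi\}$, with $\Xi$ a standard Borel space, so that $\{(\xi,x):h_\xi(x)=f(x)\}$ is Borel. This holds for Borel $f$ and any Borel-parametrized real-valued class. Testers are measurable, and all implied constants are absolute.

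### 1.2 Previous results

To my knowledge, the best previous bounds are the following.

| Class | Queries | Samples | Source |
|---|---|---|---|
| General $\mathcal H$, active | $O(d\varepsilon^{-8}\log\frac1\varepsilon)$ | $O(dk\varepsilon^{-6}\log\frac1\varepsilon)$ | [HY] |
| General $\mathcal H$, passive | all samples | $O(\frac{dk}{\varepsilon}\log(2k)\log\frac1\varepsilon)$ | by learning, see [HY] |
| Constants, active | $O(\varepsilon^{-4})$ | $O(\sqrt k\,\varepsilon^{-5})$ | [BBBY] for binary values, [HY] |
| Unions of intervals, value queries | $O(\varepsilon^{-7/2})$ | none | [KNOW], see also [CGGKW] |

For constants, $\Omega(\sqrt k)$ samples are necessary [KR, BBBY, HY]. Later work treats harder variants for unions of intervals. Tolerant testing takes $O(\varepsilon^{-6}\log\frac1\varepsilon)$ queries [BH], and distribution-robust testing takes $O(\varepsilon^{-4})$ queries [CFHS].

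Hanneke and Yang left open the optimal joint dependence on $k,\varepsilon,d$. They also asked for the passive complexity of piecewise polynomials, and for the dependence on $p$ in testing a single univariate polynomial. A degree lower bound for a different problem, testing sparse multivariate polynomials in $L^1$ distance, appears in [ABGS].

### 1.3 New results

Throughout, $K=\min\{k,\varepsilon^{-2}\}$.

**Theorem 1.** For every $\mathcal H$, $k$ and $\varepsilon$, there is a nonadaptive active $\varepsilon$-tester for $\mathcal F_k$ with
$$q=O\left(\min\left\{\frac d{\varepsilon^2},\ \frac{\sqrt{d(d+\log k)\,k}}{\varepsilon}\right\}\right),\qquad
s=\begin{cases}O\big(d\,k^{d/(d+1)}/\varepsilon\big),& d\ge2,\\[1mm] O\big(\sqrt{k\log(2K)}/\varepsilon\big),& d=1.\end{cases}$$
In particular, $s$ samples suffice for passive testing.

**Theorem 2.** Let $\mathcal H$ be any class as above, and let $K$ exceed a suitable absolute constant.

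- (a) Every value-query tester needs $\Omega(\sqrt K/\varepsilon)$ queries.
- (b) If $k\ge\varepsilon^{-7}$, every passive tester needs $\Omega(\sqrt{k\log(1/\varepsilon)}/\varepsilon)$ samples.

**Theorem 3.** Let $\mathcal H$ be the real polynomials of degree at most $p=d-1$.

- (a) For all $k$ and $\varepsilon$, every value-query tester has $q\ge d+1$ and $q=\Omega(dK)$.
- (b) For $k\ge2$, every passive tester has $s\ge (d+1)(k-1)^{d/(d+1)}/(5\varepsilon)$.

All these lower bounds also apply to active testers. The theorems give the following sharp statements.

1. For $k\ge\varepsilon^{-2}$, piecewise polynomials have query complexity $\Theta((p+1)/\varepsilon^2)$. Adaptivity and free choice of query points do not help.
2. For all $p\ge1$, $k\ge2$ and $\varepsilon$, their passive sample complexity is $\Theta(p\,k^{(p+1)/(p+2)}/\varepsilon)$. Thus the $\sqrt k$ rate already fails for piecewise linear functions.
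3. For small $\varepsilon$, piecewise constant functions have query complexity $\Theta(\varepsilon^{-2})$ when $k\ge\varepsilon^{-2}$, and sample complexity $\Theta(\sqrt{k\log(1/\varepsilon)}/\varepsilon)$ when $k\ge\varepsilon^{-7}$. The same holds for unions of intervals (§5.3).
4. Testing a single polynomial needs at least $p+2$ value queries. The upper bound in [HY] is $p+1+\lceil(\ln3)/\varepsilon\rceil$.

Two gaps remain for small $k$. When $k<\varepsilon^{-2}$, the query bounds can differ by a factor $O(\sqrt{d(d+\log k)})$. When $d=1$ and $k<\varepsilon^{-7}$, we do not show that the logarithm in $s$ is needed.

### 1.4 Method

Following [KR, BBBY, KNOW, HY], we measure how often nearby points disagree. Those testers use one distance scale, whereas we use all dyadic scales. The main tool is Lemma 6. It bounds the Potts functional from signal segmentation, "error plus $\lambda$ times the number of pieces", by a dyadic sum of noise sensitivities with leading constant exactly one. Fine scales have small variance and need few queries, as in multilevel Monte Carlo. The base class enters only through Lemma 4, which shows that $d+1$ points almost surely reveal whether they follow a common member of $\mathcal H$.

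## 2. Reduction to a colouring

Fix $f$, and put $r=d+1$ and $A_h=\{x\in[0,1]:f(x)=h(x)\}$. These sets have pairwise null intersections, so only countably many have positive measure.

A point has *colour* $h$ if $A_h$ is the unique one of these positive-measure sets that contains it. All other points of $\mathbb R$ are uncoloured. Write $x\sim y$ if $x$ and $y$ are coloured and have the same colour.

An $r$-tuple of reals *fits* if it lies in a single $A_h$. A tester can decide this from the values of $f$ on the tuple.

**Lemma 4.** Outside a null set of $r$-tuples, every tuple that fits has all its points of one colour.

*Proof.* Let $Z\subseteq[0,1]^r$ be the set of tuples that lie in some $A_h$ with $|A_h|=0$. It suffices to show $|Z|=0$.

By Fubini's theorem, $\{\xi:|A_{h_\xi}|=0\}$ is Borel, so $Z$ is the projection of a Borel set. By the Jankov–von Neumann theorem, such a projection is Lebesgue measurable and has a Lebesgue measurable choice of witnesses [Ke, §§18, 21]. After removing a null set from $Z$, we thus have a Borel choice $x\mapsto h_x$ such that $A_{h_x}$ is null and contains every coordinate of $x$.

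Suppose $|Z|>0$. Draw $x^0,x^1$ independently and uniformly from $[0,1]^r$. For $\omega\in\{0,1\}^r$, put $x^\omega=(x_1^{\omega_1},\dots,x_r^{\omega_r})$. Applying Cauchy–Schwarz once in each coordinate gives the standard box inequality
$$\Pr[x^\omega\in Z\text{ for all }\omega]\ge|Z|^{2^r}>0.$$
Each $x_i^{1-\omega_i}$ is independent of $x^\omega$, so it almost surely avoids the null set chosen for $x^\omega$. Hence, with positive probability, for every $\omega$ and $i$ the function $h_{x^\omega}$ agrees with $f$ at $x_i^1$ exactly when $\omega_i=1$. The $d+1$ points $(x_i^1,f(x_i^1))$ are then shattered, a contradiction. ∎

Define the noise sensitivity at distance $t$ by
$$g(t)=|\{x\in[0,1]:x\not\sim x+t\}|=1-|\{x:x\sim x+t\}|.$$
The function $g$ is even. It is also subadditive: if $x\not\sim x+a+b$, then either $x\not\sim x+a$, or $x+a\in[0,1]$ and $x+a\not\sim x+a+b$.

Call a tuple *bad* if its minimum lies in $[0,1]$ and it does not fit. Let $U_1,\dots,U_r$ be independent and uniform on $[0,1]$, and put
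$$D=\max_iU_i-\min_iU_i,\qquad\kappa=\mathbb ED=\frac{r-1}{r+1}\in[1/3,1),$$
$$G(t)=\int_{\mathbb R}\Pr[(u+tU_1,\dots,u+tU_r)\text{ is bad}]\,du.$$

**Lemma 5.** For $t>0$:

1. If $f\in\mathcal F_k$, then $G(t)\le\kappa kt$.
2. $\mathbb E\,g(tD)\le G(t)$.
3. $g(v)\le12\,G(t)$ for $0\le v\le t$.

*Proof.* For (1), fix the $U_i$. A tuple with minimum $x$ can be bad only if $[x,x+tD]$ contains the point $1$ or one of the at most $k-1$ breakpoints. These $x$ have measure at most $ktD$.

In general, $G(t)=1-\mathbb E\,|\{u:(u+tU_i)_i\text{ fits}\}|$. Applying Lemma 4 to the smallest and largest points of the tuple gives (2). Applying it to the first two points gives
$$G(t)\ge\mathbb E\,g(t|U_1-U_2|)\ge\frac1t\int_0^{t/2}g,$$
because $|U_1-U_2|$ has density at least $1$ on $[0,1/2]$.

For $0\le v\le t/2$, integrate $g(v)\le g(z)+g(v-z)$ over $z\in[0,t/2]$. This gives $\frac t2g(v)\le3\int_0^{t/2}g$, so $g(v)\le6G(t)$. One more use of subadditivity proves (3). ∎

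## 3. The structure of far functions

A *run* of a sequence is a maximal block of equal consecutive terms. We often use the fact that **deleting one term lowers the number of runs by at most two**.

A *cover* is a family of disjoint intervals $I_1<\dots<I_m$ in $[0,1]$ with labels $h_i\in\mathcal H$. The *gain* of $I_i$ is $|I_i\cap A_{h_i}|$. The *loss* of the cover is $1$ minus its total gain.

Let $\Phi(m)$ be the least loss of a cover with at most $m$ intervals. The minimum is attained. Indeed, since $\sum_h|A_h|\le1$, a minimizing sequence has a subsequence along which the endpoints converge and each label either is constant or has $|A_h|\to0$.

We have $\Phi(0)=1$ and $\Phi(k)=\operatorname{dist}(f,\mathcal F_k)$. For $\lambda\ge0$, put
$$\Psi(\lambda)=\inf_{m\ge0}\big(\Phi(m)+\lambda m\big),\qquad\psi(\lambda)=\Psi(\lambda)-k\lambda.$$
Then $\Psi$ is nondecreasing, $\psi$ is concave, and $\psi(0)\ge0$.

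**Lemma 6 (multiscale inequality).** For $\lambda>0$ and every integer $m\ge1$,
$$\Psi(\lambda)\le\sum_{j=1}^mg(2^{-j}\lambda)+2\sup_{0\le v\le2^{-m}\lambda}g(v).$$

*Proof.* For this proof, give $(-\infty,0)$ and $(1,\infty)$ two new colours, and give each uncoloured point of $[0,1]$ its own new colour.

Let $\delta_j=2^{-j}\lambda$, let $\zeta$ be uniform on $[0,\lambda)$, and let $\Gamma_j=\zeta+\delta_j\mathbb Z$. Let $N_j$ be the number of colour runs of $\Gamma_j\cap[0,1]$. Counting the last point of each run gives $\mathbb EN_j=g(\delta_j)/\delta_j$.

Start with $S=\Gamma_0$, and call all cells of $\Gamma_0$ *live*. At step $j=1,\dots,m$, examine the midpoint of each live cell.

- If the midpoint has the colour of an endpoint, add it to $S$ and replace the cell by its two live halves.
- Otherwise discard the cell, leaving $S$ unchanged.

The number of runs of $S$ never changes. Now consider passing from $\Gamma_{j-1}$ to $\Gamma_j$. No insertion lowers the number of runs, and a midpoint whose colour differs from both endpoints raises it. So step $j$ discards at most $N_j-N_{j-1}$ cells, each of length $\delta_{j-1}$.

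Label each $z\in[0,1]$ with the colour of the last point of $S$ at or before $z$. Keeping the intervals whose labels belong to $\mathcal H$ gives a cover with at most $N_0$ intervals.

Let $z^-$ be the last point of $\Gamma_m$ at or before $z$. If $z$ lies in no discarded cell and $z\sim z^-$, then $z$ counts toward the gain. Since $z-z^-$ is uniform on $[0,\delta_m)$,
$$\Psi(\lambda)\le\mathbb E\Big[\delta_0N_0+\sum_{j=1}^m\delta_{j-1}(N_j-N_{j-1})\Big]+\frac1{\delta_m}\int_0^{\delta_m}g.$$
The expression in brackets equals $\sum_{j=1}^m\delta_jN_j+\delta_mN_m$. Taking its expectation proves the lemma. ∎

Although $\Phi$ need not be convex, $\psi$ detects $\Phi(k)$ up to a factor of three.

**Lemma 7.** There is $\lambda_*\in[0,1/k)$ with $\psi(\lambda_*)\ge\Phi(k)/3$ and the following property. If $\lambda_*>0$, some cover has $k+1$ intervals, each of gain at least $\lambda_*$, with consecutive labels distinct.

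*Proof.* Let $\psi_-$ and $\psi_+$ be the infima of $\Phi(m)+\lambda(m-k)$ over $m\le k$ and over $m>k$. Both are finite, concave and upper semicontinuous on $[0,\infty)$, hence continuous. Also
$$\psi_+(0)\le\Phi(k)=\psi_-(0),\qquad\psi_-(1/k)\le0<\psi_+(1/k).$$
So they agree at some $\lambda_*\in[0,1/k)$, with common value $\psi_*=\psi(\lambda_*)$. If $\lambda_*=0$, then $\psi_*=\Phi(k)$ and we are done.

Otherwise both infima are attained, so there are integers $a\ge0$ and $b\ge1$ with
$$\psi_*=\Phi(k-a)-a\lambda_*=\Phi(k+b)+b\lambda_*.$$
Let $\mathcal C_-$ and $\mathcal C_+$ be covers attaining $\Phi(k-a)$ and $\Phi(k+b)$. The cover $\mathcal C_+$ minimizes loss plus $\lambda_*$ times size among all covers, and it has exactly $k+b$ intervals. Its consecutive labels differ, since otherwise we could merge two intervals. Each gain is at least $\lambda_*$, since otherwise we could delete an interval. Its first $k+1$ intervals form the required cover.

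It remains to bound $\Phi(k)$. If $a\le b$, then $\Phi(k)\le\Phi(k-a)\le\psi_*+b\lambda_*\le2\psi_*$.

Suppose $a>b$. Call an interval of $\mathcal C_+$ *confirmed* if it meets an interval of $\mathcal C_-$ with the same label. The labels of the confirmed intervals form at most $k-a$ runs. So at least $(a+b)/2>b$ intervals are unconfirmed.

By zero-measure crossings, the total gain of the unconfirmed intervals is at most the loss of $\mathcal C_-$. Deleting the $b$ unconfirmed intervals of smallest gain gives
$$\Phi(k)\le\Phi(k+b)+\frac{2b}{a+b}(\psi_*+a\lambda_*)\le\Phi(k+b)+\psi_*+2b\lambda_*\le3\psi_*.\qquad∎$$

We now fix the scales used by the tester:
$$\eta=\frac\varepsilon{1000},\qquad\ell=1+\frac{\ln k}d,\qquad T=\min\Big\{\frac1k,\ \varepsilon\sqrt{\frac\ell k}\Big\},\qquad t_j=\frac{2^j\eta}k,\qquad G_j=G(t_j).$$
Let $J\ge0$ be the largest index with $t_J\le T$.

**Proposition 8.** If $\operatorname{dist}(f,\mathcal F_k)\ge\varepsilon$, then at least one of the following holds.

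- (A) $G_j>2kt_j$ for some $j\le J$.
- (B) $\sum_{j=0}^i(G_j-\kappa kt_j)\ge\eta$ for some $i\le J$.
- (C) $T<1/k$, and some cover has $k+1$ intervals, each of gain greater than $T$, with consecutive labels distinct.

*Proof.* Take $\lambda_*$ from Lemma 7. If $\lambda_*>T$, then (C) holds. So assume that $\lambda_*\le T$ and that (A) fails.

Lemma 5(3) gives $g\le24\eta$ on $[0,t_0]$. By Lemma 6, $\Psi(2t_0)\le72\eta<\varepsilon/3\le\Psi(\lambda_*)$. Therefore $\lambda_*>2t_0$, and we can choose $0\le i\le J$ with $2t_i\le\lambda_*<4t_i$.

Concavity and $\psi(0)\ge0$ give the first inequality below. Lemma 6, with $\lambda=2t_iD$ and $m=i+1$, gives the second, since $\sum_{j\le i}t_j\le2t_i$:
$$\frac D2\cdot\frac\varepsilon3\le\psi(2t_iD)\le\sum_{j=0}^i\big(g(t_jD)-kt_jD\big)+48\eta.$$
Take expectations over $D$ and apply Lemma 5(2). The sum in (B) is then at least $\varepsilon/18-48\eta\ge\eta$. ∎

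## 4. The tester: proof of Theorem 1

### 4.1 Definition and cost

Let $C$ be a large absolute constant. Put $\Lambda=1$ if $d\ge2$, and $\Lambda=\sqrt{J+1}$ if $d=1$. Define
$$M_j=\frac{Ck\sqrt{t_jT}}{\eta^2},\qquad\frac1w=C\max\Big\{\frac{kT}{\eta^2},\ \frac{\Lambda k^{d/r}}\eta\Big\},\qquad\theta_j=\min\{1,w/t_j\}.$$

**The pool.** Let $\mathbb T=\mathbb R/\mathbb Z$. The *pool* is a Poisson process of intensity $4r/w$ on $\mathbb R\times\mathbb T$. Over $[0,1]$, the tester obtains it by drawing $\operatorname{Poisson}(4r/w)$ samples and attaching independent uniform second coordinates. It simulates the rest itself. The second coordinate serves only to limit dependence between the tuples chosen below.

A *box of scale $j$* is a set $[u,u+t_j]\times[v,v+\theta_j]$. The number of pool points in it is Poisson with mean $4r\min\{1,t_j/w\}$. Let $p_j$ be the probability that this number is at least $r$. Chebyshev's inequality gives $\Pr[\operatorname{Poisson}(4r)\ge r]\ge1/2$, so by thinning
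$$p_j\ge\tfrac12\min\{1,t_j/w\}^r.\tag{1}$$

**Step 1.** For each $j=0,\dots,J$, independently choose positions $(u,v)$ from a Poisson process of intensity $M_j/p_j$ on $\mathbb R\times\mathbb T$. Call the corresponding boxes of scale $j$ *probes*.

From each probe with at least $r$ pool points, select $r$ of them uniformly at random and take their first coordinates. If this tuple lies in $[0,1]$, query $f$ on it. Let $X_j$ be the number of bad tuples of scale $j$, divided by $M_j$. Reject if
$$\sum_{j=a}^b(X_j-\kappa kt_j)>\eta/2\quad\text{for some }0\le a\le b\le J.$$
Only probes with $u\in[-1,1]$ matter, so this is a finite procedure.

**Step 2.** If $T<1/k$, draw and query $\lceil Cd\ell/T\rceil$ fresh samples. Reject if they contain $k$ non-fitting $r$-tuples with pairwise disjoint convex hulls.

Accept if neither step rejects. All query points are chosen before any value of $f$ is seen.

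**Cost.** Put $Q=kT/\varepsilon^2=\min\{\varepsilon^{-2},\sqrt{\ell k}/\varepsilon\}$.

Given that a probe contains at least $r$ points, its tuple consists of independent uniform points of $[u,u+t_j]$. So the expected number of queried tuples of scale $j$ is at most $M_j$, and $\sum_jM_j=O(Q)$. When Step 2 runs, $\ell/T=Q$. Hence the expected number of queries is $O(dQ)$, as claimed.

The expected number of samples is $O(dQ+d\Lambda k^{d/r}/\varepsilon)$. If $d\ge2$, then $Q=O(k^{2/3}/\varepsilon)$, which gives the claimed bound. If $d=1$, then $2^J\le1000\min\{1/\varepsilon,\sqrt{\ell k}\}$, so $\Lambda^2=O(\log 2K)$. Treating $k\le\varepsilon^{-2}$ and $k>\varepsilon^{-2}$ separately also gives $Q=O(\sqrt{k\log 2K}/\varepsilon)$.

To obtain worst-case bounds, abort if either count would exceed 20 times its expectation. This adds at most $1/10$ to the error probability.

### 4.2 Second moments

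For an interval $I\subseteq\mathbb R$, let $X_j(I)$ be the contribution to $X_j$ from probes with $u\in I$. Then
$$G_j(I):=\mathbb EX_j(I)=\int_I\Pr[(u+t_jU_i)_i\text{ is bad}]\,du\le|I|.$$
In particular, $\mathbb EX_j=G_j$. We claim that, for $i\le j$,
$$\operatorname{Cov}\big(X_i(I),X_j(I)\big)\le\mathbf 1_{i=j}\frac{G_j(I)}{M_j}+\frac{4t_j\theta_i}{p_j}\,G_i(I).\tag{2}$$

Expand $\mathbb E[X_i(I)X_j(I)]$ over ordered pairs of probes. A probe paired with itself gives the first term of (2). By the second-moment formula for Poisson processes, distinct probes contribute
$$\frac1{p_ip_j}\iint\Pr[\text{both boxes produce bad tuples}],$$
where the integral is over the two positions.

Disjoint boxes behave independently, so they contribute at most $G_i(I)G_j(I)$. For intersecting boxes, bound the probability by that for the scale-$i$ box alone. The scale-$j$ positions whose box meets a given scale-$i$ box have measure at most $(t_i+t_j)(\theta_i+\theta_j)\le4t_j\theta_i$. This proves (2).

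By (1) and (2),
$$\operatorname{Var}X_j\le\frac{G_j}{kt_j}V_j,\qquad\text{where}\quad V_j=\frac{kt_j}{M_j}+8kt_jw\max\{1,w/t_j\}^d.\tag{3}$$
The first term of $V_j$ equals $(\eta^2/C)\sqrt{t_j/T}$. If $t_j\ge w$, the second is at most $8(\eta^2/C)\,t_j/T$. If $t_j<w$, it equals $8kw^rt_j^{1-d}\le8\eta^2(C\Lambda)^{-r}2^{-j(d-1)}$. Hence
$$V_j\le\frac{9\eta^2}C\Big(\sqrt{t_j/T}+\mathbf 1_{t_j<w}\,2^{-j(d-1)}\Big).\tag{4}$$

For $d=1$ we also need a standard maximal inequality for monotone processes (compare [Po]).

**Lemma 9.** Let $Y_b$ be finitely many independent random finite sequences, each nonnegative and nondecreasing, with last terms $Y_b^*$. Then
$$\mathbb E\max_i\Big|\sum_b\big(Y_b(i)-\mathbb EY_b(i)\big)\Big|\le4\Big(\sum_b\mathbb E(Y_b^*)^2\Big)^{1/2}.$$

*Proof.* By symmetrization, the left side is at most $2\,\mathbb E\max_i|\sum_b\sigma_bY_b(i)|$, with independent uniform signs $\sigma_b$. Condition on the $Y_b$, and write $Y_b(i)=Y_b^*\Pr[\tau_b\le i]$ for auxiliary independent random indices $\tau_b$. By Jensen's inequality, it suffices to bound $\mathbb E\max_i|\sum_{b:\tau_b\le i}\sigma_bY_b^*|$.

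Given the $\tau_b$, these are partial sums of independent centred variables. Doob's $L^2$ inequality bounds the expectation by $2(\sum_b(Y_b^*)^2)^{1/2}$. Average over the $Y_b$ and apply Jensen's inequality again. ∎

**Lemma 10.** If $G_j\le2kt_j$ for all $j\le J$, then
$$\mathbb E\max_{i\le J}\Big|\sum_{j\le i}(X_j-G_j)\Big|=O(\eta/\sqrt C).$$

*Proof.* By (3), any set of scales contributes at most the sum of $\sqrt{2V_j}$ over that set. For $d\ge2$, (4) bounds the sum over all scales by two geometric series, with total $O(\eta/\sqrt C)$. For $d=1$, the same argument handles the scales with $t_j\ge w$.

It remains to treat $d=1$ and the scales with $t_j<w$. All sums over scales below are restricted to these. Put $I_b=[bw,(b+1)w)$ and $Y_b(i)=\sum_{j\le i}X_j(I_b)$.

The sequence $Y_b$ depends only on the probes with $u\in I_b$ and on the pool over $I_b\cup I_{b+1}$. So the $Y_b$ with even $b$ are independent, and so are those with odd $b$. By Lemma 9, it suffices to show $\sum_b\mathbb E(Y_b^*)^2=O(\eta^2/C)$.

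By (1) and (2),
$$\sum_b\operatorname{Var}Y_b^*\le\sum_j\frac{2kt_j}{M_j}+2\sum_{i\le j}16kw^2\frac{t_i}{t_j}=O\Big(\frac{\eta^2}C+(J+1)kw^2\Big).$$
By Minkowski's inequality and $G_j(I_b)\le w$,
$$\Big(\sum_b(\mathbb EY_b^*)^2\Big)^{1/2}\le\sum_j\Big(\sum_bG_j(I_b)^2\Big)^{1/2}\le\sum_j\sqrt{2kt_jw}=O(w\sqrt k).$$
Finally, $(J+1)kw^2\le\eta^2/C^2$ by the choice of $w$. ∎

### 4.3 Correctness

Choose $C$ large enough that, under the hypothesis of Lemma 10, Markov's inequality gives
$$\Pr\Big[\max_{i\le J}\Big|\sum_{j\le i}(X_j-G_j)\Big|\le\eta/4\Big]\ge0.9.\tag{5}$$

**Suppose $f\in\mathcal F_k$.** By Lemma 5(1), $G_j\le\kappa kt_j$ for all $j$. So Step 1 does not reject on the event in (5). Step 2 never rejects, because the convex hull of each non-fitting tuple contains one of the at most $k-1$ breakpoints.

**Suppose $\operatorname{dist}(f,\mathcal F_k)\ge\varepsilon$.** We consider the cases of Proposition 8.

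If (A) holds at scale $j$, then (3), (4) and $kt_j\ge\eta$ give $\operatorname{Var}X_j/G_j^2\le V_j/\eta^2\le18/C$. So with probability at least $0.9$,
$$X_j\ge\tfrac34G_j>\tfrac32kt_j\ge\kappa kt_j+\eta/2,$$
and Step 1 rejects.

If (A) fails and (B) holds, Step 1 rejects on the event in (5).

If (C) holds, each of the $k+1$ sets $I_i\cap A_{h_i}$ receives at least $C(d+\ln k)$ points of Step 2 in expectation. By Chernoff and union bounds, with probability at least $0.9$ each receives at least $r$ points. Keep $r$ points from each set. For $i=1,\dots,k$, form a tuple from the last $d$ points of the $i$th set and the first point of the next set. These $k$ tuples have disjoint convex hulls. Almost surely each contains two colours, so by Lemma 4 none fits. Thus Step 2 rejects.

Including aborts, the error probability is at most $0.2$ in every case. This proves Theorem 1. ∎

## 5. Lower bounds for every base class: proof of Theorem 2

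Fix distinct $h_0,h_1\in\mathcal H$. We identify a binary step function $\chi$ with the function $x\mapsto h_{\chi(x)}(x)$. A *segment* is an interval on which $\chi$ is constant.

A function $\tilde f\in\mathcal F_k$ *hits* a segment of value $i$ if one of its pieces labelled $h_i$ meets the segment. Otherwise it *misses* the segment, which then contributes its whole length to the distance. The values on any left-to-right sequence of disjoint hit segments form at most $k$ runs.

### 5.1 Queries

Put $m=(k-1)/2$ and $\gamma=\max\{32\varepsilon,30/\sqrt m\}$. Then $\gamma=\Theta(K^{-1/2})$, and $\gamma\le1/2$ for large $K$.

Cut $(0,1]$ into $B=\lfloor\gamma m/(8\varepsilon)\rfloor\ge4m$ equal blocks. Let $\chi$ equal a bit $z_b$ on the right half of block $b$, and $0$ elsewhere. The bits are independent, and their common mean is either $(1-\gamma)m/B$ or $(1+\gamma)m/B$.

In the first case, Chebyshev's inequality gives $\sum z_b\le m$ with probability at least $0.99$. Then $\chi\in\mathcal F_k$.

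In the second case, $\sum z_b\ge(1+\gamma/2)m$ with probability at least $0.99$. The halves of the blocks with $z_b=1$ then form at least $k-1+\gamma m$ segments of alternating values. Any $\tilde f\in\mathcal F_k$ misses at least $(\gamma m-1)/2\ge\gamma m/4$ of them. So the distance is at least $\gamma m/(8B)\ge\varepsilon$.

A tester therefore distinguishes the two cases with constant advantage. Each query reveals at most one bit, and the two laws of a bit have relative entropy $O(\gamma^2m/B)=O(\gamma\varepsilon)$. The chain rule and Pinsker's inequality give $q=\Omega(1/(\gamma\varepsilon))=\Omega(\sqrt K/\varepsilon)$. This proves (a). ∎

### 5.2 Samples

The construction spreads the distance $\varepsilon$ over logarithmically many scales. In this subsection, "with high probability" means with probability tending to $1$ as $\varepsilon\to0$, uniformly over $k\ge\varepsilon^{-7}$.

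Let $\chi_0$ be the indicator of $(0,1/2]$ on $\mathbb T$. For $0<v<1/8$, obtain $\chi_v$ by flipping the values in the two *zones* $(-v,v]$ and $(\frac12-v,\frac12+v]$.

Let $W$ be the set of powers of two in $[\varepsilon,\varepsilon^{2/3}]$. Put $L=\#W=\Theta(\log(1/\varepsilon))$ and $\beta=2\varepsilon/L$. A *random width* equals each $v\in W$ with probability $\beta/v$, and is $0$ otherwise. These probabilities sum to at most $4/L\le1$, and the mean width is $2\varepsilon$.

Cut $(0,1]$ into $B=\lfloor k/(\frac52+\varepsilon)\rfloor$ equal blocks, each with a rescaled coordinate $x\in(0,1]$. Draw independent uniform shifts $\zeta_b\in\mathbb T$ and independent random widths $v_b$. On block $b$:

- the YES function is $\chi_0(x+\zeta_b)$;
- the NO function is $\chi_{v_b}(x+\zeta_b)$.

Extend both to $\mathbb R$ by their end values.

**The YES function is in $\mathcal F_k$.** Each block has two interior changes, and its two ends carry the same uniform bit. So the number of pieces is $\rho=1+2B+\operatorname{Bin}(B-1,\frac12)$. With high probability $|\rho-\frac52B|<\varepsilon B$, and then $k-3\varepsilon B\le\rho<k$.

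**The NO function is far.** Call a block *regular* if both changes of its YES pattern are at rescaled distance at least $2\sqrt\varepsilon$ from its ends. With high probability, the above bounds on $\rho$ hold, at most $9\sqrt\varepsilon B$ blocks are irregular, and $2\sum_bv_b\ge3\varepsilon B$. Assume these events, and suppose that some $\tilde f\in\mathcal F_k$ is within distance $\varepsilon$ of the NO function.

A regular block consists of three *long* segments, each of length at least $\sqrt\varepsilon/B$, separated by two zones. A nonempty zone consists of two *short* segments of length $v_b/B$.

At most $\sqrt\varepsilon B$ long segments are missed. So the sequence of values on the hit long segments arises from that on all $3B$ YES segments by $O(\sqrt\varepsilon B)$ deletions. It therefore has at least $k-O(\sqrt\varepsilon B)$ runs.

If both short segments of a zone and both adjacent long segments are hit, inserting the short segments adds two runs. Hence there are only $O(\sqrt\varepsilon B)$ such zones. Also, only $O(\sqrt\varepsilon B)$ zones lie in irregular blocks or next to a missed long segment. Every other nonempty zone contains a missed short segment. The distance is thus at least $3\varepsilon-O(\sqrt\varepsilon\cdot\varepsilon^{2/3})>\varepsilon$, a contradiction.

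**The two are hard to distinguish.** For uniform $\zeta\in\mathbb T$, let $\pi_v(t)=\Pr[\chi_v(\zeta)\ne\chi_v(\zeta+t)]$. Since $\chi_v(x+\frac12)=1-\chi_v(x)$, a single value is a uniform bit, and the joint law of two values at circular distance $t$ is determined by $\pi_v(t)$. Moreover $\pi_v(\frac12-t)=1-\pi_v(t)$, so it suffices to consider $0<t\le1/4$.

In this range, $\pi_0(t)=2t$ and $0\le\pi_v(t)\le6t$. If $t\ge2v$, then $\pi_v(t)=\pi_0(t)$. Indeed, given that one point lies in a particular zone, the other lies outside the zones and has a fixed value. The value of the first is a uniform bit both before and after flipping.

Averaging over the random width gives
$$|\mathbb E\pi_v(t)-2t|\le4t\sum_{v\in W,\ v>t/2}\frac\beta v\le\min\{4t,16\beta\}.$$
For two uniform labelled points in one block, the $\chi^2$-divergence of the NO law from the YES law is therefore at most
$$4\int_0^{1/4}\frac{\min\{4t,16\beta\}^2}{2t(1-2t)}\,dt=O\big(\beta^2\log(1/\beta)\big)=O(\varepsilon^2/L).$$

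Now reveal $\operatorname{Poisson}(n)$ labelled samples. The blocks are independent, and each receives $\operatorname{Poisson}(n/B)$ points. Squared Hellinger distance is subadditive over products and is at most the $\chi^2$-divergence. Blocks with at most one point contribute nothing. Separating blocks with two points from those with more, the total squared Hellinger distance is
$$O\Big(\frac{n^2}B\cdot\frac{\varepsilon^2}L+\frac{n^3}{B^2}\Big).$$
For $n=c\sqrt{kL}/\varepsilon$ with $c\le1$ and $k\ge\varepsilon^{-7}$, this is $O(c^2)$.

A tester with $s\le n/2$ can be run on this sample with high probability. For a small constant $c$, it cannot distinguish YES from NO with advantage $1/4$. This proves (b). ∎

### 5.3 Unions of intervals

Take $\mathcal H$ to be the constants $0$ and $1$, and let $k=2m+1$. The YES functions in both constructions are, with the stated probabilities, unions of at most $m$ intervals. So both lower bounds apply to that class.

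For the upper bound, place a rescaled copy of $f$ on the middle third of $[0,1]$, put $0$ elsewhere, and test for $\mathcal F_{2m+1}$ at distance $\varepsilon/3$. A union of $m$ intervals becomes a member of $\mathcal F_{2m+1}$. Conversely, a member of $\mathcal F_{2m+1}$ within $\varepsilon/3$ of the padded function vanishes somewhere in each outer third. It is therefore a union of at most $m$ intervals on the middle third.

## 6. Lower bounds for polynomials: proof of Theorem 3

Interpolation suggests that $d$ values reveal nothing. This needs proof, since an adaptive tester sees exact real numbers and can query arbitrarily close points.

For a function $\phi$ and distinct nodes $x=(x_1,\dots,x_d)$, let $\Pi_x\phi$ be the interpolating polynomial of degree less than $d$. We identify polynomials with their coefficient vectors. Call a Borel function $\phi$ *tame* on an interval $I$ if
$$C_\phi:=\sup_x\|\Pi_x\phi\|_1<\infty,$$
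where $x$ ranges over distinct nodes in $I$. We use two examples.

- **The function $\phi(x)=1/(1+x^2)$ is tame on $\mathbb R$.** It is the imaginary part of $1/(x-\mathrm i)$, whose interpolant is
$$\frac1{z-\mathrm i}\Big(1-\prod_{j=1}^d\frac{z-x_j}{\mathrm i-x_j}\Big).$$
On $|z|=2$, this polynomial has modulus at most $1+3^d$ for all real nodes. Cauchy's estimates then bound its coefficients.
- **The function $\phi(x)=(x-c)^p\mathbf 1_{x>c}$ is tame on $[0,1]$.** For $p=0$ it is bounded. For $p\ge1$ its $(p-1)$st derivative is Lipschitz, so its divided differences of orders at most $p$ are bounded. Newton's interpolation formula then bounds the coefficients.

Let $P$ be a random polynomial of degree less than $d$, with coefficient density $\nu(a)\propto e^{-\|a\|_1/R}$. Consider two oracles on $I$.

- The *real* oracle answers with $P+\phi$.
- The *lazy* oracle answers with $P$ at the first $d$ distinct query points $x$. Afterwards it answers with $P+\phi-\Pi_x\phi$, which agrees with the earlier answers.

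**Lemma 11.** For any adaptive algorithm, the transcripts under the two oracles have total variation distance at most $C_\phi/R$.

*Proof.* Fix the algorithm's coins. We may assume that it makes at least $d$ queries, all distinct. Its first $d$ answers $y\in\mathbb R^d$ determine its first $d$ query points $x=x(y)$. Let $a$ be the polynomial taking the values $y$ at $x$. Under both oracles, all later answers come from $a+\phi-\Pi_x\phi$. So it suffices to compare the laws of $y$.

For fixed nodes with Vandermonde determinant $\Delta_x$, the density of $y$ is $\nu(a)/|\Delta_x|$ under the lazy oracle and $\nu(a-\Pi_x\phi)/|\Delta_x|$ under the real oracle.

The same formulas hold for adaptive nodes, with $x=x(y)$. Indeed, given the earlier answers the next node is fixed. So the conditional density of the next answer is the ratio of two consecutive fixed-node marginal densities, and these ratios telescope.

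The real density is thus everywhere at least $e^{-C_\phi/R}$ times the lazy density, which proves the lemma. ∎

When finitely many blocks carry independent copies of $P$, we can replace real oracles by lazy ones one block at a time. The total error tends to $0$ as $R\to\infty$.

**Proof that $q\ge d+1$.** Take $\phi(x)=1/(1+x^2)$. The function $P+\phi$ agrees with any polynomial at only finitely many points, so it is at distance $1$ from $\mathcal F_k$. On the other hand, $P\in\mathcal F_k$. With at most $d$ queries, the lazy oracle is just $P$. By Lemma 11, the acceptance probabilities on $P$ and $P+\phi$ differ by at most $C_\phi/R$. This is less than $1/3$ for large $R$, a contradiction.

**Proof that $q=\Omega(dK)$.** By the preceding paragraph, we may assume that $K$ is large. Put $B=\lfloor2(k-2)/3\rfloor$, so that $k-3\le3B/2\le k-2$. Put $\gamma=\max\{8\varepsilon,10/\sqrt B\}$. Then $\gamma=\Theta(K^{-1/2})$ and $\gamma\le1/4$.

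Cut $(0,1]$ into $B$ equal blocks with midpoints $c_b$. Let $f=0$ outside $(0,1]$, and on block $b$ let
$$f(x)=P_b(x)+z_b\,(x-c_b)^p\,\mathbf 1_{x>c_b}.$$
Here the $P_b$ are independent copies of $P$. The $z_b$ are independent bits whose common mean is either $\frac12-\gamma$ or $\frac12+\gamma$.

In the first case, $\sum z_b\le B/2$ with probability at least $0.99$. Then $f$ has at most $2+3B/2\le k$ pieces.

In the second case, $\sum z_b\ge(1+\gamma)B/2$ with probability at least $0.99$. Then $f$ almost surely uses at least $k-3+\gamma B/2\ge k+\gamma B/4$ distinct polynomials in $(0,1]$, each on an interval of length at least $1/(2B)$. A member of $\mathcal F_k$ uses at most $k$ polynomials. So the distance is at least $\gamma/8\ge\varepsilon$.

Replace every block oracle by its lazy version. For large $R$, the tester still distinguishes the two cases with advantage at least $1/4$. The lazy oracle needs $z_b$ only once block $b$ has received $d+1$ queries. We therefore have an algorithm that distinguishes independent bits of means $\frac12\pm\gamma$ while reading at most $q/(d+1)$ of them.

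Each bit contributes relative entropy $O(\gamma^2)$. Hence $q/(d+1)=\Omega(\gamma^{-2})=\Omega(K)$, which completes (a).

**Proof of (b).** This is a higher-order version of the birthday argument of [KR]. Cut $(0,\varepsilon]$ into $k-1$ equal blocks.

The YES function equals an independent $P_b$ on each block and $0$ to the right of $\varepsilon$, with its first piece extended to $-\infty$. It lies in $\mathcal F_k$. The NO function adds $1/(1+x^2)$ on $(0,\varepsilon]$, so it is at distance at least $\varepsilon$ from $\mathcal F_k$.

If no block receives $r=d+1$ or more samples, Lemma 11 shows that the two label distributions become indistinguishable as $R\to\infty$. A tester therefore needs
$$\frac13\le(k-1)\binom sr\Big(\frac\varepsilon{k-1}\Big)^r\le\frac1{(k-1)^d}\Big(\frac{es\varepsilon}r\Big)^r.$$
Since $e\,3^{1/r}\le e\sqrt3<5$, this gives $s\ge r(k-1)^{d/r}/(5\varepsilon)$. ∎
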